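\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Complete conformal Killing fields and Fermat pre-distances]{Spacetimes with a complete conformal Killing field of arbitrary causal character and Fermat pre-distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the description of the causality of stationary-complete spacetimes by a Fermat pre-distance to spacetimes with an arbitrary complete conformal Killing field $K$. No causal character and no splitting are assumed. The spacetime splits with spacelike slices transverse to $K$ if and only if a symmetrized stable pre-distance is a distance on the space of orbits, and in the globally hyperbolic case the slices can be chosen to be Cauchy. When the Fermat pre-distance is nowhere $-\infty$, distinction implies causal continuity unless some lightlike ray orthogonal to $K$ escapes to infinity in the space of orbits. As applications, we treat causal fields and stationary regions with ergoregions. Two examples show that the hypotheses cannot be dropped. One of them has a complete parallel lightlike field and is strongly causal but not stably causal.
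\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to remove from the causal ladder of stationary spacetimes the hypothesis that the Killing field is timelike, without assuming in exchange that the spacetime splits. Let us first recall the timelike situation. A spacetime with a complete timelike Killing field which satisfies the observer-manifold condition is a product $\R\times S$, and arrival times of light are lengths for a pre-Randers metric $F$ on $S$. Building on \cite{JS08,CJS11}, Herrera and Javaloyes \cite[\S3.2]{HJ} described the causal ladder through the pre-distance $d_F$ and its symmetrization $d_s$ (see \cite{Har15} for another approach). The spacetime is distinguishing exactly when $d_s$ is a distance, and then it is causally continuous and has a splitting with spacelike slices. It is globally hyperbolic exactly when, in addition, the balls of $d_s$ are precompact \cite[Theorem 3.13]{HJ}.

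Many natural Killing fields are not timelike. They are lightlike in plane waves and on degenerate horizons, and spacelike in ergoregions. The known descriptions of the ladder for such fields start from a splitting. Caponio, Javaloyes and S\'anchez \cite{CJSw}, and Caponio and Javaloyes \cite{CJ} for cone structures, allow any causal character, but assume a spacelike slice crossed once by every orbit (an {\em SSTK splitting}). Minguzzi \cite{MinP} treats a parallel lightlike field $K$ on a product where $g(K,\cdot)$ is exact, and proves that strong and stable causality agree there. As for the existence of splittings, Costa e Silva and Flores \cite{CF} obtain topological ones for causal fields. Spacelike slices have been constructed for timelike fields \cite{JS08}, for globally hyperbolic asymptotically flat exteriors \cite{CW,CC,Radu}, and in the absence of observer horizons \cite{GZ} (see \cite{Mul} for compact groups). To our knowledge, no criterion was available for a general field.

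Let $K$ be any complete conformal Killing field, with flow $\phi_t$ and space of orbits $S$. We call the spacetime {\em standard} if it has a temporal function $T$ with $T\circ\phi_t=T+t$, which amounts to an SSTK splitting in its conformal class. We replace $d_F$ with
\[
\rho(p,q)=\inf\{t: p\ll\phi_t(q)\},\qquad D(p,q)=\inf\{t: p\preceq\phi_t(q)\},
\]
where $\preceq$ is the smallest closed transitive relation containing the causal one. Both reduce to $d_F$ in the timelike case. The key results are the following.
\begin{itemize}
\item The spacetime is standard if and only if the symmetrization $D_s$ is a distance on $S$, with the value $+\infty$ allowed (Theorem \ref{thm:S}). There is no further hypothesis.
\item It is standard with Cauchy slices if and only if it is globally hyperbolic and $\rho$ never equals $-\infty$. This happens if and only if $D_s$ is a distance and the ellipsoids of $\rho$ are precompact (Theorem \ref{thm:GH}).
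\item Suppose that $\rho$ never equals $-\infty$, and that no lightlike ray orthogonal to $K$ escapes to infinity in $S$. Then being distinguishing, causally continuous and standard are equivalent (Theorem \ref{thm:tame}).
\end{itemize}

We give three applications. The first is the ladder for causal fields, where $S$ need not be Hausdorff. In particular, strong causality turns out to mean that the spacetime is standard around each orbit (Theorem \ref{thm:causal}). The second concerns stationary regions with ergoregions, without asymptotic conditions or field equations (Theorem \ref{thm:doc}). Each of these two theorems contains the timelike splitting theorem of \cite{JS08} and the characterizations of \cite{HJ} recalled above. The third application is that every globally hyperbolic SSTK spacetime has an SSTK splitting with Cauchy slices (Corollary \ref{cor:cauchy}).

One could hope that the ladder collapses for every causal field, as it does in \cite{JS08} and in part in \cite{MinP}. One could also hope that, for an arbitrary field, stable causality and $\rho>-\infty$ suffice for a splitting. Both statements are false, as Examples \ref{ex:null} and \ref{ex:stable} show.

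Some of our tools have known antecedents. The definition of $D$ is modelled on Minguzzi's stable Lorentzian distance \cite{MinC}. Its use rests on his representation of $\preceq$ by temporal functions \cite{MinU}, combined with a smooth version of Nachbin's separation argument \cite{Nach}. Averaging a time function over a group is a classical device, compare \cite{CW,CC,Mul}.

The contents are arranged as follows. In \S\ref{s:pre} we define the pre-distances. In \S\ref{s:main} we characterize standard splittings (\S\ref{s:split}) and then study the ladder (\S\ref{s:ladder}). The applications are in \S\ref{s:app}, and the two examples are in the Appendix.

\section{Preliminaries on Fermat pre-distances}\label{s:pre}

Throughout, $(M,g)$ is a connected, time-oriented, smooth Lorentzian manifold and $K$ is a complete conformal Killing field on it. Its flow $\phi_t$ preserves all the causal relations, and $\pi:M\to S$ is the projection to the space of orbits. Causal curves and vectors are future-directed unless otherwise stated. A smooth function is {\em temporal} if its differential is positive on causal vectors.

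Besides the chronological and causal relations $\ll$ and $\leq$, we use two more. We write $p\lesssim q$ if $(p,q)$ is in the closure of $\leq$. We write $\preceq$ for the smallest closed transitive relation containing $\leq$, introduced in \cite{SW}. Recall that $M$ is {\em reflecting} if $q\in\overline{I^+(p)}\Leftrightarrow p\in\overline{I^-(q)}$. It is {\em causally continuous} if it is reflecting and distinguishing, and {\em causally simple} if it is causal and $\leq$ is closed. It is {\em non-imprisoning} if no future- or past-inextendible causal curve lies in a compact set. We will use the following known facts (see \cite{MinL} for background).
\begin{enumerate}[(F1)]
\item If $p'\ll p\lesssim q\ll q'$, then $p'\ll q'$. Moreover, $q\in\overline{I^+(p)}$ if and only if $I^+(q)\subset I^+(p)$, and dually.
\item $M$ is stably causal if and only if it has a temporal function \cite{BS}, if and only if $\preceq$ is antisymmetric \cite{MinK}. In that case, $p\preceq q$ if and only if $\tau(p)\leq\tau(q)$ for every temporal function $\tau$ \cite{MinU}. The inequality is strict when $p\neq q$, as one sees by adding to $\tau$ a small bump at $p$.
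\item A future- or past-distinguishing spacetime is non-imprisoning \cite[Prop. 6.4.8]{HE}. $M$ is globally hyperbolic if and only if it is non-imprisoning and the sets $J^+(p)\cap J^-(q)$ are precompact \cite{MinD}. In that case $\leq$ is closed, $J^+(A)\cap J^-(B)$ is compact for compact $A,B$, and some temporal function maps every inextendible causal curve onto $\R$ \cite{BS}.
\item The set $\partial I^+(p)$ is achronal. Each of its points $q\neq p$ is the future endpoint of a lightlike geodesic in $\partial I^+(p)$ which either starts at $p$ or is past-inextendible \cite[\S8.1]{Wald}.
\end{enumerate}

\begin{defi}
The {\em Fermat}, {\em closed} and {\em stable pre-distances} are the maps $M\times M\to[-\infty,+\infty]$ given respectively by
\[
\rho(p,q)=\inf\{t:p\ll\phi_tq\},\quad
\bar\rho(p,q)=\inf\{t:p\lesssim\phi_tq\},\quad
D(p,q)=\inf\{t:p\preceq\phi_tq\}.
\]
\end{defi}

Clearly $D\leq\bar\rho\leq\rho$ and $\bar\rho(p,p)\leq0$. The last two infima are attained when they are finite. If $\delta$ is any of the three maps, then
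\begin{equation}\label{eq:equiv}
\delta(\phi_ap,\phi_bq)=\delta(p,q)+a-b .
\end{equation}
Hence the {\em symmetrization} $\delta_s(\pi(p),\pi(q))=\frac12(\delta(p,q)+\delta(q,p))$ is well defined on $S\times S$, where we agree that the sum is $-\infty$ if one of its terms is. We write $\delta>-\infty$ when $\delta$ never takes the value $-\infty$. We call $\delta_s$ {\em positive definite} if it is zero on the diagonal and takes values in $(0,+\infty]$ elsewhere. By part $(i)$ below, $D_s$ is then a distance which may take the value $+\infty$, and we simply say that {\em $D_s$ is a distance}.

\begin{prop}\label{prop:basic}
The following hold.
\begin{enumerate}[(i)]
\item Let $\delta$ be $\rho$ or $D$. If $\delta(p,q)<a$ and $\delta(q,r)<b$, then $\delta(p,r)<a+b$. In particular, $\delta(p,p)<0$ forces $\delta(p,p)=-\infty$.
\item Assume $D>-\infty$ (resp. $\rho>-\infty$). For each compact $C\subset M$ there is $R>0$ such that $x,y\in C$ and $\phi_tx\preceq y$ (resp. $\phi_tx\lesssim y$) imply $t<R$. In particular, $\rho>-\infty$ if and only if $\bar\rho>-\infty$.
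\item If $\rho>-\infty$, the flow is a free and proper action. Thus $S$ is a Hausdorff manifold and $M\cong\R\times S$ with $K=\partial_t$.
\item If $D_s$ (resp. $\bar\rho_s$) is positive definite, then $D>-\infty$ and $\preceq$ is antisymmetric (resp. $\bar\rho>-\infty$ and $\lesssim$ is antisymmetric).
\end{enumerate}
\end{prop}
\begin{proof}
Part $(i)$ holds because $\ll$ and $\preceq$ are transitive and invariant. For $(ii)$, cover $C$ by finitely many sets $I^+(p_i)$, and also by finitely many sets $I^-(q_j)$. If $\phi_tx\preceq y$, then $\phi_tp_i\preceq q_j$ for some $i,j$, so $t\leq-\min_{i,j}D(p_i,q_j)$. If $\phi_tx\lesssim y$, then $\phi_tp_i\ll q_j$ for some $i,j$ by (F1), so $t\leq-\min_{i,j}\rho(p_i,q_j)$.

By $(ii)$, $\phi_t(C)\cap C\neq\emptyset$ implies $|t|<R$. So the action is proper. It is free because $\R$ has no non-trivial compact subgroup, and $(iii)$ follows.

For $(iv)$, let $\delta$ be $D$ or $\bar\rho$. Our convention gives $\delta>-\infty$. If $p,q$ are related in both orders, then $\delta_s(\pi(p),\pi(q))\leq0$, so $q=\phi_tp$ for some $t$. Then $0=\delta(p,p)\leq\min\{t,-t\}$, that is, $t=0$.
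\end{proof}

\begin{rem}\label{rem:timelike}
Let $K$ be timelike and future-directed. By (F1), $p\lesssim q$ if and only if $p\ll\phi_tq$ for all $t>0$, that is, if and only if $\rho(p,q)\leq0$. This relation is transitive, so $\rho=\bar\rho=D$. In the setting of \cite{HJ} one has $\rho((0,x),(0,y))=d_F(x,y)$ by \cite[Prop. 3.4]{HJ}, and the three symmetrizations equal $d_s$.
\end{rem}

\section{Spacetimes with a complete conformal Killing field and their causality}\label{s:main}

\subsection{On the existence of standard splittings}\label{s:split}

\begin{defi}
A {\em standard time} is a temporal function $T$ such that $T\circ\phi_t=T+t$ for all $t$. We say that $M$ is {\em standard} if it has a standard time.
\end{defi}

In that case the flow identifies $M$ with $\R\times T^{-1}(0)$. The conformal metric $|g(\nabla T,\nabla T)|\,g$ is invariant under the flow, so it has the form
\[
-\Lambda\,dt\otimes dt+\omega\otimes dt+dt\otimes\omega+g_0 ,
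\]
where $\Lambda$, $\omega$ and $g_0$ are a function, a one-form and a Riemannian metric on $T^{-1}(0)$. This is an SSTK splitting in the sense of \cite{CJSw}. If $K$ is Killing, then $g$ itself has this form.

We will build standard times from {\em step functions}, by which we mean smooth maps $u:M\to[0,1]$ that are temporal on $\{0<u<1\}$. At the remaining points $du=0$. If $u,v$ are step functions, so are
\[
u\wedge v=uv\qquad\text{and}\qquad u\vee v=1-(1-u)(1-v).
\]
Indeed, if $0<uv<1$, both factors are positive and one is less than $1$, so $u\,dv+v\,du$ is positive on causal vectors. The case of $u\vee v$ is symmetric. Fix a smooth function $\eta:\R\to[0,1]$ with $\eta=0$ on $(-\infty,-1]$, $\eta=1$ on $[1,\infty)$ and $\eta'>0$ on $(-1,1)$. Then $\eta\circ\tau$ is a step function for every temporal $\tau$.

For $A,B\subset M$, we write $A\not\preceq B$ if there are no $a\in A$ and $b\in B$ with $a\preceq b$.

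\begin{lemma}\label{lem:sep}
Let $M$ be stably causal, and let $A,B$ be non-empty compact sets with $A\not\preceq B$. Then some step function equals $1$ on $A$ and $0$ on $B$.
\end{lemma}
\begin{proof}
Given $a\in A$ and $b\in B$, (F2) provides a temporal $\tau$ with $\tau(a)>\tau(b)$. After an affine change we have $\tau(a)>1$ and $\tau(b)<-1$. Then $u_{ab}=\eta\circ\tau$ equals $1$ near $a$ and $0$ near $b$. By compactness of $B$, a finite product $u_a=u_{ab_1}\wedge\dots\wedge u_{ab_k}$ equals $1$ near $a$ and $0$ on $B$. By compactness of $A$, some $u_{a_1}\vee\dots\vee u_{a_l}$ is as required.
\end{proof}

\begin{lemma}\label{lem:av}
Let $u$ be a step function such that, on each compact set, $u\circ\phi_t=1$ and $u\circ\phi_{-t}=0$ for all large $t$. Then
\begin{equation}\label{eq:av}
T(x)=\int_\R\big(u(\phi_tx)-\mathbf 1_{(0,\infty)}(t)\big)\,dt
\end{equation}
is a standard time.
\end{lemma}
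\begin{proof}
Locally in $x$, the integrand vanishes outside a fixed compact interval, so $T$ is smooth. A change of variable gives
\[
T(\phi_sx)=\int_\R\big(u(\phi_tx)-\mathbf 1_{(s,\infty)}(t)\big)\,dt=T(x)+s.
\]
If $w\in T_xM$ is causal, then $dT(w)=\int_\R du(d\phi_t(w))\,dt$. The integrand is non-negative, and it is positive on the non-empty open set where $0<u(\phi_tx)<1$.
\end{proof}

\begin{thm}\label{thm:S}
For any complete conformal Killing field $K$, the following are equivalent:
\begin{enumerate}[(i)]
\item $M$ is standard,
\item $D_s$ is a distance,
\item $M$ is stably causal and $D>-\infty$.
\end{enumerate}
In this case, for all $p,q\in M$,
\begin{equation}\label{eq:dual}
D(p,q)=\sup\{T(p)-T(q): T\text{ is a standard time}\}.
\end{equation}
\end{thm}
\begin{proof}
Let $T$ be a standard time. By (F2), $p\preceq\phi_tq$ implies $t\geq T(p)-T(q)$, with strict inequality if $\pi(p)\neq\pi(q)$. Hence $D(p,q)\geq T(p)-T(q)$. This is again strict for different orbits, since $D(p,q)$ is either attained or $+\infty$. We obtain $(i)\Rightarrow(ii)$ and the inequality $\geq$ in \eqref{eq:dual}. The implication $(ii)\Rightarrow(iii)$ follows from Proposition \ref{prop:basic}$(iv)$ and (F2).

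Assume $(iii)$. We will prove:
\begin{equation}\label{eq:claim}
\text{if $D(p,q)>0$, there is a standard time $T$ with $T(p)\geq0\geq T(q)$.}
\end{equation}
This suffices. Indeed, for any $p,q$ and any real $c<D(p,q)$, \eqref{eq:equiv} allows us to apply \eqref{eq:claim} to the pair $(p,\phi_cq)$. We get a standard time with $T(p)-T(q)\geq c$, which proves $(i)$ and \eqref{eq:dual}.

\smallskip
{\em Step 1: two families of compact sets.} Choose compact sets $C_n\subset\operatorname{int}C_{n+1}$, $n\geq1$, which exhaust $M$, with $p,q\in C_1$. By Proposition \ref{prop:basic}$(ii)$, there are positive numbers $R_n$ increasing to $+\infty$ such that
\begin{equation}\label{eq:Rn}
x,y\in C_n,\quad t\geq R_n\quad\Longrightarrow\quad \phi_tx\not\preceq y .
\end{equation}
Let $W=\bigcup_n[R_n,\infty)\times C_n$. Put $W_p=W\cup([0,\infty)\times\{p\})$, and define $W_q$ in the same way. For $j\geq1$, let
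\begin{align*}
A_j&=\{\phi_sx:(s,x)\in W_p,\ j-1\leq s\leq j\},\\
B_j&=\{\phi_{-s}y:(s,y)\in W_q,\ j-1\leq s\leq j\}.
\end{align*}
These sets are compact because $R_n\to\infty$. They have two properties:
\begin{enumerate}[(a)]
\item $A_i\not\preceq B_j$ for all $i,j$,
\item if $j-1\geq R_m$, then $A_j\not\preceq C_m$ and $C_m\not\preceq B_j$.
\end{enumerate}
To prove (a), suppose $\phi_{s+s'}x\preceq y$ with $(s,x)\in W_p$ and $(s',y)\in W_q$. If neither pair is in $W$, then $D(p,q)\leq-s-s'\leq0$, which is false. Otherwise, each of the pairs that belongs to $W$ lies in some $[R_n,\infty)\times C_n$. For the largest of these indices $n$ we have $x,y\in C_n$ and $s+s'\geq R_n$, against \eqref{eq:Rn}. To prove (b), note that if $(s,x)\in W_p$ and $s\geq R_m$, then $x\in C_n$ and $s\geq R_n$ for some $n\geq m$. By \eqref{eq:Rn}, $\phi_sx\not\preceq y$ for every $y\in C_m$. The other half is symmetric.

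\smallskip
{\em Step 2: a step function which separates them.} Let $L_j$ be the union of the sets $C_m$ with $R_m\leq j-1$. It is compact, possibly empty. By (a), (b) and Lemma \ref{lem:sep}, there are step functions $v_j,w_j$ with
\begin{align*}
v_j&=1\text{ on }A_j, & v_j&=0\text{ on }L_j\cup B_1\cup\dots\cup B_j,\\
w_j&=0\text{ on }B_j, & w_j&=1\text{ on }L_j\cup A_1\cup\dots\cup A_j.
\end{align*}
Set $u_0=0$ and $u_j=(u_{j-1}\vee v_j)\wedge w_j$. By induction, $u_j$ is a step function equal to $1$ on $A_1\cup\dots\cup A_j$ and to $0$ on $B_1\cup\dots\cup B_j$. Moreover, $u_j=u_{j-1}$ on $L_j$, so the sequence is eventually constant on each $C_m$. Its limit $u$ is therefore a step function, equal to $1$ on every $A_j$ and to $0$ on every $B_j$.

\smallskip
{\em Step 3: averaging.} On $C_n$ we have $u\circ\phi_t=1$ and $u\circ\phi_{-t}=0$ for $t\geq R_n$. By Lemma \ref{lem:av}, \eqref{eq:av} is a standard time. Since $u(\phi_tp)=1$ and $u(\phi_{-t}q)=0$ for all $t\geq0$, it satisfies $T(p)\geq0\geq T(q)$.
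\end{proof}

\subsection{The causal ladder}\label{s:ladder}

We now ask when the stable pre-distance can be replaced with the more explicit $\bar\rho$, and stable causality with distinction. Recall that $g(K,\dot\sigma)$ is constant along any lightlike geodesic $\sigma$. We say that $\sigma$ is {\em orthogonal to $K$} if this constant is zero. Such geodesics are the only obstruction.

\begin{lemma}\label{lem:alt}
If $q\in\overline{I^+(p)}$ and $q\neq p$, then at least one of the following holds:
\begin{enumerate}[(a)]
\item $p\ll\phi_{s_n}q$ for some sequence $s_n\to0$,
\item a lightlike geodesic orthogonal to $K$ goes from $p$ to $q$,
\item a past-inextendible lightlike geodesic orthogonal to $K$ lies in $\partial I^+(p)$ and ends at $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p\ll q$, then (a) holds. Otherwise, consider the geodesic given by (F4). If it is orthogonal to $K$, we have (b) or (c). If not, take a segment $\sigma:[0,1]\to M$ of it with $\sigma(1)=q$. The curve $\lambda\mapsto\phi_{s\lambda}(\sigma(\lambda))$ has velocity $d\phi_{s\lambda}(\dot\sigma+sK)$, and
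\[
g(\dot\sigma+sK,\dot\sigma+sK)=2s\,g(K,\dot\sigma)+s^2g(K,K).
\]
So this curve is timelike and future-directed for all small $s$ whose sign is opposite to that of $g(K,\dot\sigma)$. Hence $\sigma(0)\ll\phi_sq$. Since $\sigma(0)\in\overline{I^+(p)}$, (F1) gives $p\ll\phi_sq$.
\end{proof}

\begin{defi}
A {\em lightlike ray} is an achronal lightlike geodesic which has one endpoint and is inextendible in the other direction. We call $K$ {\em tame} if each lightlike ray orthogonal to $K$ lies in $\bigcup_t\phi_t(C)$ for some compact $C\subset M$.
\end{defi}

Let $\mathcal E=\{g(K,K)>0\}$ be the {\em ergoregion}.

\begin{lemma}\label{lem:tame}
Assume $\rho>-\infty$. If every connected component of $\pi(\overline{\mathcal E})\subset S$ is compact, then $K$ is tame. In particular, this holds if $K$ is causal or $S$ is compact.
\end{lemma}
\begin{proof}
The action is free and proper, so $K$ has no zeros and its orbits have no endpoints. Let $\sigma$ be a lightlike ray orthogonal to $K$. If $\sigma\subset\overline{\mathcal E}$, then $\pi(\sigma)$ lies in one compact component and we are done. Otherwise $K$ is causal along an arc of $\sigma$. Being orthogonal to $\dot\sigma$, it is tangent to that arc. Moving the arc by the flow, we see that the whole orbit containing it is a lightlike pregeodesic. This orbit is inextendible, so it contains $\sigma$.
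\end{proof}

\begin{prop}\label{prop:refl}
Assume one of the following:
\begin{enumerate}[(i)]
\item no lightlike ray is orthogonal to $K$,
\item $\rho>-\infty$ and $K$ is future-directed causal,
\item $\rho>-\infty$, $K$ is tame and $M$ is non-imprisoning.
\end{enumerate}
Then case {\rm(c)} of Lemma \ref{lem:alt} never occurs, $M$ is reflecting, and
\begin{equation}\label{eq:refl}
p\preceq q\iff p\lesssim q\iff q\in\overline{I^+(p)}\iff p\in\overline{I^-(q)} .
\end{equation}
In particular $D=\bar\rho$, and future distinction, past distinction, stable causality and causal continuity are equivalent.
\end{prop}
\begin{proof}
Suppose that $\sigma$ is as in case (c). It is a lightlike ray, so $(i)$ is violated. Under $(ii)$, $\sigma$ is tangent to $K$, so it is the half-orbit $\{\phi_{-s}q:s\geq0\}$. Then $\bar\rho(p,q)=-\infty$, against Proposition \ref{prop:basic}$(ii)$. Under $(iii)$, each point of $\sigma$ can be written as $\phi_tx$ with $x$ in a fixed compact set $C$ containing $p$ and $q$. From $p\lesssim\phi_tx\leq q$ and Proposition \ref{prop:basic}$(ii)$ we get $|t|<R$. Thus $\sigma$ is imprisoned, a contradiction.

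Cases (a) and (b) both give $p\in\overline{I^-(q)}$. Hence $q\in\overline{I^+(p)}$ implies $p\in\overline{I^-(q)}$. Reversing the time orientation and replacing $K$ with $-K$ changes $\rho(p,q)$ into $\rho(q,p)$ and preserves the hypotheses. This gives the converse, so $M$ is reflecting.

Let $p\lesssim q$. For each $q'\gg q$, (F1) gives $p\in\overline{I^-(q')}$, and so $q'\in\overline{I^+(p)}$. Letting $q'\to q$, we get $q\in\overline{I^+(p)}$. Thus $p\lesssim q$ is equivalent to $I^+(q)\subset I^+(p)$, and also to $I^-(p)\subset I^-(q)$. In particular $\lesssim$ is transitive, so it equals $\preceq$. Its antisymmetry is equivalent to either distinction condition, and (F2) completes the proof.
\end{proof}

\begin{thm}\label{thm:tame}
If $K$ is tame, the following are equivalent:
\begin{enumerate}[(i)]
\item $M$ is standard,
\item $\bar\rho_s$ is positive definite,
\item $\rho>-\infty$ and $M$ is future- or past-distinguishing,
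\item $\rho>-\infty$ and $M$ is causally continuous.
\end{enumerate}
In this case $D=\bar\rho$, and $M$ is causally simple as soon as all the sets $J^+(p)$, or all the sets $J^-(p)$, are closed.
\end{thm}
\begin{proof}
Theorem \ref{thm:S} gives $(i)\Rightarrow(ii)$, because $D\leq\bar\rho$ and $\bar\rho(p,p)\leq0$. Under $(ii)$, Proposition \ref{prop:basic}$(iv)$ shows that $\rho>-\infty$ and that $\lesssim$ is antisymmetric. As $I^+(p)=I^+(q)$ implies $p\lesssim q\lesssim p$, we get $(iii)$. Under $(iii)$ or $(iv)$, $M$ is non-imprisoning by (F3), so Proposition \ref{prop:refl} applies. Then $M$ is causally continuous and stably causal, and $D=\bar\rho>-\infty$. This proves $(iv)$ and, by Theorem \ref{thm:S}, also $(i)$. The last assertion follows from \eqref{eq:refl}.
\end{proof}

The top of the ladder does not require tameness. Since $\rho$ can be $+\infty$, balls have to be replaced with ellipsoids. When $\rho>-\infty$, define for $p,q\in M$ and $r\in\R$ the {\em ellipsoid}
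\[
E(p,q,r)=\{\pi(z):\rho(p,z)+\rho(z,q)<r\}\subset S .
\]

\begin{thm}\label{thm:GH}
For any complete conformal Killing field $K$, the following are equivalent:
\begin{enumerate}[(i)]
\item there is a standard time whose level sets are Cauchy hypersurfaces,
\item $D_s$ is a distance and the ellipsoids are precompact,
\item $\rho>-\infty$, $M$ is non-imprisoning and the ellipsoids are precompact,
\item $\rho>-\infty$ and $M$ is globally hyperbolic.
\end{enumerate}
\end{thm}
\begin{proof}
$(i)\Rightarrow(ii)$. $M$ is globally hyperbolic, and $D_s$ is a distance by Theorem \ref{thm:S}. If $\pi(z)\in E(p,q,r)$, there are $a,b$ with $a+b<r$, $p\ll\phi_az$ and $z\ll\phi_bq$. Then $p\ll\phi_az\ll\phi_{a+b}q$, so $\rho(p,q)\leq a+b$. Hence $\phi_az$ belongs to
\[
J^+(p)\cap J^-\big(\{\phi_tq:\rho(p,q)\leq t\leq r\}\big),
\]
which is compact by (F3).

$(ii)\Rightarrow(iii)$. By Theorem \ref{thm:S}, $M$ is stably causal and $\rho\geq D>-\infty$.

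$(iii)\Rightarrow(iv)$. Given $p,q$, choose $p'\ll p$ and $q'\gg q$. There is a compact set $C$ containing $p,q$ such that $E(p',q',1)\subset\pi(C)$. Any $z\in J^+(p)\cap J^-(q)$ projects into this ellipsoid, so $z=\phi_tx$ with $x\in C$. Proposition \ref{prop:basic}$(ii)$ gives $|t|<R$. Thus $J^+(p)\cap J^-(q)$ is precompact, and (F3) applies.

$(iv)\Rightarrow(i)$. The relation $\leq$ is closed, so $D=\bar\rho>-\infty$. By Theorem \ref{thm:S} there is a standard time $T_0$. By (F3) there is also a temporal function $\tau$ which maps each inextendible causal curve onto $\R$. Take a compact exhaustion $\{C_n\}$ of $M$ and put
\[
m_n=n+\max\{|\tau(\phi_tx)|:x\in C_n,\ |t|\leq n\}.
\]
This sequence increases strictly to $+\infty$. Choose an odd diffeomorphism $f$ of $\R$ with $f'>0$ and $f(m_n)=n/2$, and consider the temporal function $\theta=T_0+f\circ\tau$. It has two properties.

First, $\theta$ maps each inextendible causal curve onto $\R$, because $f\circ\tau$ does and $T_0$ is increasing along the curve. Second, for $x\in C_k$ and $|t|\geq k$, taking $n=\lceil|t|\rceil$ we find $|f(\tau(\phi_tx))|\leq(|t|+1)/2$. Hence $\theta(\phi_tx)\to\pm\infty$ as $t\to\pm\infty$, uniformly on $C_k$.

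By the second property, Lemma \ref{lem:av} applies to $u=\eta\circ\theta$ and gives a standard time $T$. Let $\gamma$ be an inextendible causal curve. For each $t$, the curve $\phi_t\circ\gamma$ is also causal and inextendible. By the first property, $u(\phi_t\gamma(s))$ is non-decreasing in $s$ and goes from $0$ to $1$. By monotone convergence in \eqref{eq:av}, $T(\gamma(s))$ tends to $\int_{-\infty}^0dt=+\infty$ at the future end of $\gamma$. Likewise it tends to $-\infty$ at the past end. So $\gamma$ meets each level set of $T$ exactly once.
\end{proof}

\begin{rem}\label{rem:balls}
We add three comments.

(1) The ball $\{x:\rho_s(\pi(o),x)<r\}$ is the ellipsoid $E(o,o,2r)$. If $\rho$ is finite everywhere, the triangle inequality shows that each ellipsoid lies in such a ball. In that case, the ellipsoids are precompact if and only if the balls of $\rho_s$ are.

(2) If $S$ is compact and $\rho>-\infty$, then non-imprisonment already gives a splitting with Cauchy slices, whatever the causal character of $K$.

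(3) For a general $K$, the pre-distances give no control on the ladder once they take the value $-\infty$, as the example $K=0$ shows. We make no claim about that case, except in \S\ref{s:app} and Proposition \ref{prop:refl}$(i)$. Nor do we characterize causal simplicity by $\rho$ when $K$ is spacelike somewhere. Once Theorem \ref{thm:S} or \ref{thm:tame} provides a splitting, that step is described by the wind structure of \cite{CJSw}.
\end{rem}

\section{Applications of the Fermat pre-distances}\label{s:app}

\subsection{Causal Killing fields}

Here $K$ is future-directed causal at every point, and in particular has no zeros. Then $p\ll q$ if and only if $\rho(p,q)<0$. Hence $M$ is chronological if and only if $\rho(p,p)\geq0$ for all $p$. The equality $\rho(p,q)=-\infty$ says that the whole orbit of $p$ lies in $I^-(q)$. Such a pair is called {\em ancestral} in \cite{HL,CF}.

We say that $\rho$ {\em separates orbits} if $\rho(p,q)\leq0$ and $\rho(q,p)\leq0$ together imply $\pi(p)=\pi(q)$. When $\rho>-\infty$, \eqref{eq:equiv} shows that this means $\rho_s>0$ off the diagonal. We say that $\rho$ is {\em convex} if $p\leq\phi_{\rho(p,q)}q$ whenever $\pi(p)\neq\pi(q)$ and $\rho(p,q)$ is finite. For a chronological spacetime with timelike $K$, this is the convexity of the Fermat metric.

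\begin{thm}\label{thm:causal}
Let $K$ be future-directed causal. Then:
\begin{itemize}
\item[(S)] the following are equivalent:
\begin{enumerate}[(i)]
\item $M$ is standard,
\item $\rho>-\infty$ and $M$ is future- or past-distinguishing,
\item $\rho>-\infty$ and $\rho$ separates orbits,
\end{enumerate}
and they imply that $M$ is causally continuous;
\item[(SC)] the following are equivalent:
\begin{enumerate}[(i)]
\item $M$ is strongly causal,
\item $\rho$ separates orbits and $\bar\rho(p,p)>-\infty$ for all $p$,
\item every orbit has an invariant, causally convex, connected open neighborhood which is standard;
\end{enumerate}
\item[(CS)] if $\rho>-\infty$, then $M$ is causally simple if and only if it is causal and $\rho$ is convex;
\item[(GH)] $M$ is globally hyperbolic if and only if $\rho>-\infty$, $\rho$ separates orbits and the ellipsoids are precompact.
\end{itemize}
\end{thm}
\begin{proof}
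If $\rho(p,q)\leq0$, then $p\ll\phi_tq$ for all $t>0$. So $q\in\overline{I^+(p)}$ and $p\in\overline{I^-(q)}$. By (F1), either distinction condition implies that $\rho$ separates orbits.

Suppose now that $\rho>-\infty$. By Proposition \ref{prop:refl}, $D=\bar\rho>-\infty$. If $\pi(p)\neq\pi(q)$ and $p\lesssim\phi_tq$, then $\phi_tq\in\overline{I^+(p)}$ by \eqref{eq:refl}. Case (c) of Lemma \ref{lem:alt} does not occur. Neither does case (b), since a lightlike geodesic orthogonal to $K$ stays in one orbit. Case (a) gives $\rho(p,q)\leq t$. Together with Proposition \ref{prop:basic}$(i)$, this shows that
\begin{equation}\label{eq:causal}
D(p,p)=0,\qquad D(p,q)=\bar\rho(p,q)=\rho(p,q)\quad\text{if }\pi(p)\neq\pi(q).
\end{equation}

(S). Clearly $(i)\Rightarrow(ii)\Rightarrow(iii)$. By \eqref{eq:causal}, $(iii)$ says that $D_s$ is a distance, so $(i)$ follows from Theorem \ref{thm:S}. Causal continuity follows from Proposition \ref{prop:refl}.

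(CS). By \eqref{eq:causal}, $p\lesssim q$ holds exactly in two cases: either $q=\phi_tp$ with $t\geq0$, or $\pi(p)\neq\pi(q)$ and $\rho(p,q)\leq0$. Since the orbits are causal curves, $\lesssim$ equals $\leq$ if and only if $\rho$ is convex.

(GH). If $\rho(p,q)=-\infty$, the forward half-orbit of $p$ is a future-inextendible causal curve in $J^+(p)\cap J^-(q)$. So global hyperbolicity implies $\rho>-\infty$. Now apply (S) and Theorem \ref{thm:GH}.

(SC). Assume $(i)$. Then $\rho$ separates orbits. If $\bar\rho(p,p)=-\infty$, then $p\lesssim q$ for some $q=\phi_{-s}p$ with $s>0$. Choose $p_n\leq q_n$ with $p_n\to p$ and $q_n\to q$. For any $q^-\ll q\ll q^+$ we have $q^-\ll p$, and so $q^-\ll p_n\leq q_n\ll q^+$ for large $n$. By strong causality, the sets $I^+(q^-)\cap I^-(q^+)$ form a neighborhood basis at $q$. Hence $p=q$ and the orbit is a closed causal curve, a contradiction. This proves $(ii)$.

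Assume $(ii)$ and fix $p$. Choose $c$ such that $p\lesssim\phi_cp$ fails. It also fails for nearby pairs, so there are $p^-\ll p\ll p^+$ with $\phi_cp^+\notin J^+(p^-)$. As $K$ is causal, $\rho(p^-,p^+)\geq c$. The set
\[
\{z\in M:\rho(p^-,z)<+\infty,\ \rho(z,p^+)<+\infty\}
\]
is open, invariant and causally convex, and so is its connected component $U$ containing $p$. The Fermat pre-distance of the spacetime $U$ is therefore the restriction of $\rho$, and it separates orbits. It never equals $-\infty$, since otherwise Proposition \ref{prop:basic}$(i)$ would give $\rho(p^-,p^+)=-\infty$. By (S), $U$ is standard, which proves $(iii)$.

Finally, a standard neighborhood $U$ is strongly causal. If $U$ is causally convex in $M$, so are its causally convex subsets. Hence $(iii)\Rightarrow(i)$.
\end{proof}

\begin{rem}
(1) The word ``causal'' in (CS) is needed, also for timelike $K$. In the cylinder of \cite[Remark 3.14]{HJ}, the relation $\leq$ is closed and there are closed lightlike curves.

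(2) Part (SC) covers spacetimes which violate the observer-manifold condition. Consider the strip $0<v-u<2\pi$ with metric $-du\,dv$, which is conformal to anti-de Sitter space. The field $K=(1+\cos u)\partial_u+(1+\cos v)\partial_v$ is conformal Killing, complete and causal on it. The orbits in $-\pi<u<v<\pi$ are the curves $\tan\frac v2-\tan\frac u2=c$. As $c\to\infty$, they converge to both of the orbits $\{u=-\pi\}$ and $\{v=\pi\}$. So $S$ is not Hausdorff, although the strip is stably causal. This seems to be at odds with the assertion in \cite[\S I]{CF} that strong causality alone makes such an action proper. That assertion is not used here.
\end{rem}

\subsection{Stationary regions with ergoregions}

We call $M$ a {\em domain of outer communications} if $K$ is future-directed timelike along some orbit $\gamma$ and $M=I^+(\gamma)\cap I^-(\gamma)$. No asymptotic condition is imposed. If $K$ is future-directed timelike everywhere, then $M$ is such a domain. Indeed, the invariant open sets $I^\pm(\gamma)$ are then closed, because $q\in\overline{I^\pm(\gamma)}$ implies $\phi_{\pm1}q\in I^\pm(\gamma)$.

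\begin{thm}\label{thm:doc}
Let $M$ be a domain of outer communications. Then:
\begin{enumerate}[(i)]
\item either $M$ is totally vicious and $\rho\equiv-\infty$, or $M$ is chronological and $\rho$ is finite everywhere;
\item $M$ is stably causal if and only if it is standard;
\item if $M$ is chronological and the components of $\pi(\overline{\mathcal E})$ are compact, then it is equivalent for $M$ to be future-distinguishing, past-distinguishing, causally continuous or standard, and for $\bar\rho_s$ to be positive definite;
\item $M$ is globally hyperbolic if and only if it is non-imprisoning and the balls of $\rho_s$ are precompact. In that case it is standard with Cauchy slices.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $o\in\gamma$. For each $p$ there is $c_p$ such that $\phi_{-c}o\ll p\ll\phi_co$ for all $c\geq c_p$. Hence
\begin{equation}\label{eq:doc}
p\ll\phi_tq\qquad\text{for all }t\geq c_p+c_q,
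\end{equation}
and $\rho<+\infty$. Suppose $\rho(p_0,q_0)=-\infty$ for one pair. Given $p,q$, choose $a$ with $p\ll\phi_ap_0$. Then choose $t$ with $p_0\ll\phi_tq_0$, so negative that $\phi_{a+t}q_0\ll q$. We get $p\ll q$, so $M$ is totally vicious and $\rho\equiv-\infty$. Otherwise $\rho$ is finite. Then $M$ is chronological, since $p\ll p$ would give $\rho(p,p)<0$, and hence $\rho(p,p)=-\infty$. This proves $(i)$.

Let $\tau$ be a temporal function. By \eqref{eq:doc}, $\tau(\phi_tp)>\tau(q)$ for $t\geq c_p+c_q$, so $\phi_tp\not\preceq q$ for those $t$. Thus stable causality implies $D>-\infty$, and $(ii)$ follows from Theorem \ref{thm:S}.

Part $(iii)$ follows from $(i)$, Lemma \ref{lem:tame} and Theorem \ref{thm:tame}. Since non-imprisoning spacetimes are chronological, part $(iv)$ follows from $(i)$, Theorem \ref{thm:GH} and Remark \ref{rem:balls}(1).
\end{proof}

For timelike $K$ the ergoregion is empty. By Remark \ref{rem:timelike}, the theorem then reduces to the splitting theorem of \cite{JS08} and to the characterizations by $d_s$ in \cite[Remark 3.14]{HJ}.

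\subsection{Cauchy slices and steep functions}

The slices of a globally hyperbolic SSTK splitting need not be Cauchy. For timelike $K$ this can be remedied by a change of slice \cite[Theorem 5.10]{CJS11}, see also \cite[Prop. 5.2]{HJ}. The same is true for any causal character.

\begin{cor}\label{cor:cauchy}
Let $(\R\times S,g)$ be a globally hyperbolic SSTK splitting. Then there is a smooth $f:S\to\R$ such that all the graphs $\{t=f(x)+c\}$, $c\in\R$, are spacelike Cauchy hypersurfaces.
\end{cor}
\begin{proof}
As $t$ is a standard time, $\rho>-\infty$. Let $T$ be given by Theorem \ref{thm:GH}. The function $f=t-T$ is invariant under the flow, and the graphs are the level sets of $T$.
\end{proof}

\begin{rem}
At the opposite extreme from the timelike case, let $(N,h)$ be a spacetime, $M=N\times\R$, $g=h+dz^2$ and $K=\partial_z$. The standard times are the functions $z+f$ with $df(w)>\sqrt{-h(w,w)}$ for all causal $w$, that is, with $f$ strictly steep. In this special case, Theorem \ref{thm:S} and \eqref{eq:dual} correspond to Minguzzi's criterion for steep functions and to his distance formula \cite{MinC}. Theorem \ref{thm:GH} gives the steep Cauchy temporal functions of M\"uller and S\'anchez \cite{MS}.
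\end{rem}

\appendix
\section{Two examples on the role of the hypotheses}

Both examples use pairs of slits, as in the classical examples which separate strong from stable causality \cite[\S6.4]{HE}. The first one shows that the assumption $\rho>-\infty$ is essential for the collapse of the ladder, even if $K$ is causal. It also shows that the equivalence of strong and stable causality in \cite{MinP} fails when the closed form $g(K,\cdot)$ is not exact.

\begin{exe}\label{ex:null}
{\em There is a strongly causal spacetime with a complete parallel lightlike field which is not stably causal.}

In the $(u,x)$-plane, let $\psi(u,x)=(u+4,-x)$ and
\begin{align*}
G&=\{|u|<1\}\setminus\big(\{u\leq0,\ x=1\}\cup\{u\geq0,\ x=-1\}\big),\\
H&=\{-1<u<5,\ x<-1\}.
\end{align*}
The set $Q=\bigcup_{k\in\Z}\psi^k(G\cup H)$ is open and connected. On $\tilde M=Q\times\R\ni(u,x,v)$ consider the plane wave metric
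\[
g=-2\,du\,dv-x^2du^2+dx^2,
\]
with $K=\partial_v$ future-directed. This field is complete, parallel and lightlike, and $u$ is non-decreasing along causal curves. Let $M$ be the quotient of $\tilde M$ by $u\mapsto u+8$.

{\em $M$ is strongly causal.} We have $Q\cap\{|u|<1\}=G$. Moreover, the points of $Q$ with $u=-1$ have $x>1$, and those with $u=1$ have $x<-1$. Suppose that a causal curve in $\tilde M$ goes from $u=-1$ to $u=1$. It has $x>1$ while $-1\leq u\leq0$, because it cannot meet the first slit. It has $x<-1$ while $0\leq u\leq1$, because it cannot meet the second. This is absurd at $u=0$. By symmetry, no causal curve crosses a slab $|u-4k|\leq1$. Hence $u$ increases by less than $6$ along any causal curve, and each slab $|u-u_0|<1$ is causally convex in $M$.

On such a slab, $T=u+v+\frac12x^2\tan(u-u_0)$ is temporal. Indeed, a causal vector with $\dot u=0$ is a positive multiple of $K$, and $dT(K)=1$. A causal vector with $\dot u=1$ has $2\dot v\geq\dot x^2-x^2$, and then
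\[
\dot T\geq1+\tfrac12\big(\dot x+x\tan(u-u_0)\big)^2>0 .
\]
So $M$ is covered by causally convex, stably causal open sets, and it is strongly causal.

{\em $M$ is not stably causal.} Given $0<\varepsilon<1$ and $\lambda>0$, consider the following continuous path $x(u)$. It goes linearly from $0$ to $-2$ on $[-\varepsilon,0]$, equals $-2-\lambda\sin(\pi u/4)$ on $[0,4]$, and returns linearly to $0$ on $[4,4+\varepsilon]$. Its graph lies in $Q$. For fixed $\varepsilon$,
\[
\int_{-\varepsilon}^{4+\varepsilon}(\dot x^2-x^2)\,du=2\lambda^2\Big(\frac{\pi^2}{16}-1\Big)+O(\lambda)\longrightarrow-\infty\qquad\text{as }\lambda\to\infty .
\]
A lift of the path is timelike when $2\dot v>\dot x^2-x^2$. Hence $(-\varepsilon,0,0)\ll(4+\varepsilon,0,0)$ for every $\varepsilon$, and so $(0,0,0)\lesssim(4,0,0)$. Applying the isometry induced by $\psi$, we also get $(4,0,0)\lesssim(8,0,0)$. Since $(8,0,0)=(0,0,0)$ in $M$, the relation $\preceq$ is not antisymmetric.

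Adding a coordinate $y\in\R$ and the terms $y^2du^2+dy^2$ gives a four-dimensional Ricci-flat example, with the same proof.
\end{exe}

The second example shows that $D$ cannot be replaced with $\rho$ in Theorem \ref{thm:S}$(iii)$. It also shows that tameness cannot be dropped from Theorem \ref{thm:tame}.

\begin{exe}\label{ex:stable}
{\em There is a stably causal spacetime with a complete Killing field which has $\rho>-\infty$ but is not standard.}

Consider the plane with metric $-du\,dv$ and future cone $\{du\geq0,\ dv\geq0\}$. For $n\geq1$, let $u_n=2^{-n}$ and
\[
\Sigma_n=\{|u-u_n|<u_n/4\}\setminus\big(\{u\leq u_n,\ v=-1\}\cup\{u\geq u_n,\ v=1\}\big).
\]
These slit strips are pairwise disjoint. Let $N=\{|v|>3\}\cup\bigcup_n\Sigma_n$, and let $U_n=\Sigma_n\cap\{u<u_n,\ -3<v<-1\}$. A causal curve of $N$ starting in $U_n$ can cross $v=-1$ only at a point of $\Sigma_n$ with $u>u_n$, and then it cannot reach $v=1$. So it remains in $\Sigma_n$. Therefore the causal past of any point of $N$ meets at most one of the sets $U_n$.

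Choose a timelike segment in $U_n$, from $b_n$ to $c_n$. Multiply the metric by a positive factor, equal to $1$ outside a compact subset of $U_n$, so that this segment gets length greater than $n$. These compact sets are locally finite in $N$, so doing this for all $n$ gives a smooth metric $h$. Along the causal curves between two fixed points, the conformal factor is uniformly bounded. Hence the Lorentzian distance $\ell$ of $(N,h)$ is finite.

Let $M=N\times\R$, $g=h+dz^2$ and $K=\partial_z$. The function $u+v$ is temporal, so $M$ is stably causal. We have $(a,z)\ll(b,z')$ if and only if $|z'-z|<\ell(a,b)$. Thus $\rho((a,0),(b,0))\geq-\ell(a,b)$, and $\rho>-\infty$.

Now take $a=(0,-4)$ and $b=(1,4)$ in $N$. Then $a\ll b_n$, so $\ell(a,c_n)>n$. For small $\varepsilon>0$ we also have $c_n\ll(u_n+\varepsilon,0)$ and $(u_n-\varepsilon,0)\ll b$. Hence $c_n\lesssim(u_n,0)\lesssim b$ in $N$, and in $M$ we get
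\[
(a,n)\ll(c_n,0)\preceq(b,0)\qquad\text{for every }n.
\]
So $D((a,0),(b,0))=-\infty$, and $M$ is not standard by Theorem \ref{thm:S}.
\end{exe}

\begin{thebibliography}{99}

\bibitem{BS} A. N. Bernal and M. S\'anchez, {\em Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes}, Comm. Math. Phys. 257 (2005), 43--50.

\bibitem{CJ} E. Caponio and M. A. Javaloyes, {\em Causal ladder of Finsler spacetimes with a cone Killing vector field}, arXiv:2408.05841.

\bibitem{CJS11} E. Caponio, M. A. Javaloyes and M. S\'anchez, {\em On the interplay between Lorentzian causality and Finsler metrics of Randers type}, Rev. Mat. Iberoam. 27 (2011), 919--952.

\bibitem{CJSw} E. Caponio, M. A. Javaloyes and M. S\'anchez, {\em Wind Finslerian structures: from Zermelo's navigation to the causality of spacetimes}, Mem. Amer. Math. Soc. 300 (2024); arXiv:1407.5494.

\bibitem{CC} P. T. Chru\'sciel and J. L. Costa, {\em On uniqueness of stationary vacuum black holes}, Ast\'erisque 321 (2008), 195--265.

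\bibitem{CW} P. T. Chru\'sciel and R. M. Wald, {\em Maximal hypersurfaces in stationary asymptotically flat spacetimes}, Comm. Math. Phys. 163 (1994), 561--604.

\bibitem{CF} I. P. Costa e Silva and J. L. Flores, {\em On the splitting problem for Lorentzian manifolds with an $\R$-action with causal orbits}, arXiv:1605.02345.

\bibitem{GZ} L. Garc\'ia-Heveling and A. Zeghib, {\em Isometries of spacetimes without observer horizons}, arXiv:2502.13904.

\bibitem{Har15} S. G. Harris, {\em Static- and stationary-complete spacetimes: algebraic and causal structures}, Class. Quantum Grav. 32 (2015), 135026.

\bibitem{HL} S. G. Harris and R. J. Low, {\em Causal monotonicity, omniscient foliations and the shape of space}, Class. Quantum Grav. 18 (2001), 27--43.

\bibitem{HE} S. W. Hawking and G. F. R. Ellis, {\em The large scale structure of space-time}, Cambridge University Press, 1973.

\bibitem{HJ} J. Herrera and M. A. Javaloyes, {\em Stationary-complete spacetimes with non-standard splittings and pre-Randers metrics}, arXiv preprint, April 2018.

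\bibitem{JS08} M. A. Javaloyes and M. S\'anchez, {\em A note on the existence of standard splittings for conformally stationary spacetimes}, Class. Quantum Grav. 25 (2008), 168001.

\bibitem{MinD} E. Minguzzi, {\em Characterization of some causality conditions through the continuity of the Lorentzian distance}, J. Geom. Phys. 59 (2009), 827--833.

\bibitem{MinK} E. Minguzzi, {\em $K$-causality coincides with stable causality}, Comm. Math. Phys. 290 (2009), 239--248.

\bibitem{MinU} E. Minguzzi, {\em Time functions as utilities}, Comm. Math. Phys. 298 (2010), 855--868.

\bibitem{MinC} E. Minguzzi, {\em Causality theory for closed cone structures with applications}, Rev. Math. Phys. 31 (2019), 1930001.

\bibitem{MinL} E. Minguzzi, {\em Lorentzian causality theory}, Living Rev. Relativ. 22 (2019), 3.

\bibitem{MinP} E. Minguzzi, {\em Causality of spacetimes admitting a parallel null vector and weak KAM theory}, arXiv:1211.2685, revised and extended version.

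\bibitem{Mul} O. M\"uller, {\em A note on invariant temporal functions}, arXiv:1502.02716.

\bibitem{MS} O. M\"uller and M. S\'anchez, {\em Lorentzian manifolds isometrically embeddable in $\mathbb L^N$}, Trans. Amer. Math. Soc. 363 (2011), 5367--5379.

\bibitem{Nach} L. Nachbin, {\em Topology and order}, Van Nostrand, 1965.

\bibitem{Radu} A. F. Radu, {\em On rigidity of stationary black holes under a nontrapping assumption}, arXiv:2609.23872.

\bibitem{SW} R. D. Sorkin and E. Woolgar, {\em A causal order for spacetimes with $C^0$ Lorentzian metrics: proof of compactness of the space of causal curves}, Class. Quantum Grav. 13 (1996), 1971--1993.

\bibitem{Wald} R. M. Wald, {\em General relativity}, University of Chicago Press, 1984.

\end{thebibliography}

\end{document}
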